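\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bmax}{b_{\max}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\centerline{\Large\bf SHARPER BOUNDS ON THE SPIN STRUCTURE}
\vskip 0.2cm
\centerline{\Large\bf OF QUARKS FROM EVOLUTION}
\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We sharpen the positivity bounds on the eight leading-twist transverse
momentum dependent distributions by using their Collins-Soper evolution.
If the known bounds hold at one scale and the evolution kernel is
non-negative in momentum space, the distributions at a higher scale lie in
a region that depends only on the kernel. We determine this region exactly.
For the usual $b_*$ kernels we prove non-negativity and show that the new
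region is strictly smaller than the known one. This holds at one loop, and
at any higher order if $\bmax$ is small enough. Violations of positivity at
large transverse momentum at the starting scale enter as a power
correction. For a linearly rising kernel we give bounds in closed form,
valid for any spin.
\end{abstract}

\section{The spin structure at a single scale}

At leading twist, semi-inclusive leptoproduction and Drell-Yan scattering
probe a nucleon through eight transverse momentum dependent distributions
(TMDs) per flavor. Bacchetta, Boglione, Henneman and Mulders~\cite{BBHM}
collected them in a matrix $\cM$ in the product of quark chirality space and
nucleon spin space. We fix the flavor and the momentum fraction, and write
$k$ and $\phi$ for the length and azimuth of the transverse momentum
$\bm k$. Their matrix is
\be
\cM_{ab}(\bm k)=e^{i(l_a-l_b)\phi}\,\hat\cM_{ab}(k),\qquad
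\hat\cM=2\begin{pmatrix}
A&u&v&h_1\\ u^*&B&P&-v^*\\ v^*&P&B&-u^*\\ h_1&-v&-u&A
\end{pmatrix},
\label{matrix}
\ee
with $l=(0,-1,1,0)$ and, in terms of the nucleon mass $M$,
\begin{gather}
A=\tfrac12(f_1+g_1),\qquad B=\tfrac12(f_1-g_1),\qquad
P=\frac{k^2}{2M^2}\,h_{1T}^\perp,\nonumber\\
u=\frac{k}{2M}\,(g_{1T}+if_{1T}^\perp),\qquad
v=\frac{k}{2M}\,(h_{1L}^\perp+ih_1^\perp).
\end{gather}
In the basis $(|1\rangle\mp|4\rangle)/\sqrt2$,
$(|2\rangle\pm|3\rangle)/\sqrt2$ the matrix $\hat\cM/2$ splits into two
blocks,
\be
\begin{pmatrix}A_\pm&C_\pm\\ C_\pm^*&B_\pm\end{pmatrix},\qquad
A_\pm=A\mp h_1,\quad B_\pm=B\pm P,\quad C_\pm=u\pm v .
\ee
It is positive (by which we always mean semi-definite) when
$A_\pm,B_\pm\ge0$ and $|C_\pm|^2\le A_\pm B_\pm$. As in Ref.~\cite{BBHM} we
set $h_1=\alpha A$, $P=\beta B$, $u=\gamma\sqrt{AB}$ and
$v=\delta\sqrt{AB}$. The bounds of that work are then $A,B\ge0$ and
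\be
|\alpha|\le1,\qquad|\beta|\le1,\qquad
|\gamma\pm\delta|^2\le(1\mp\alpha)(1\pm\beta).
\label{old}
\ee
The first of these is the Soffer bound~\cite{Soffer}.

The method has since been applied to gluons and to targets of higher
spin~\cite{higher}. For quarks in a nucleon, current extractions are still
tested against Eq.~(\ref{old})~\cite{tests}. Stability under evolution was
left open in Ref.~\cite{BBHM}. It is understood for the collinear Soffer
bound~\cite{collinear}, and for TMDs it has been suggested that it might
follow from the spin independence of the evolution~\cite{vanDaal}. Boer
showed, for specific inputs, that Sudakov broadening reduces azimuthal
asymmetries~\cite{Boer}.

Here we ask which matrices evolution can produce when the input is
\emph{any} positive matrix. The answer gives both the condition for
stability and the optimal replacement for Eq.~(\ref{old}). The mechanism,
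that smoothing limits the variation of a positive function, is the one
behind Harnack inequalities. A sharp scalar inequality of that kind for the
one-dimensional Poisson kernel is given in Ref.~\cite{DS}.

\section{The full spin structure after evolution}

We now evolve from the rapidity scale $\zeta_0$ to $\zeta>\zeta_0$. In
impact parameter space all entries of $\cM$ are multiplied by the same
factor~\cite{CSS},
\be
R(b)=N\,e^{-tD(b)},\qquad t=\ln(\zeta/\zeta_0).
\ee
Here $D$ is the Collins-Soper kernel at a fixed renormalization scale. A
change of that scale only affects the constant $N>0$. In momentum space,
\be
\cM(\bm k;\zeta)=\int d^2k'\,G(|\bm k-\bm k'|)\,\cM(\bm k';\zeta_0),\qquad
G(q)=\int\frac{d^2b}{(2\pi)^2}\,e^{-i\bm q\cdot\bm b}R(b).
\label{conv}
\ee
The input $\cM(\bm k';\zeta_0)$ is taken to be integrable. For the moment we
also take $R$ to be integrable, so that $G$ is bounded and continuous.

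If $G\ge0$, a positive input gives a positive output. If $G(q_0)<0$ for some
$q_0$, an unpolarized input concentrated near $k'=q_0$ gives
$f_1(0;\zeta)<0$. Hence \emph{the bounds~(\ref{old}) are stable for all
inputs if and only if $G\ge0$}. We assume $G\ge0$ in the rest of this
section and examine this condition in the next one.

The first step is to perform the angular integral. Let $\Omega$ be a circle
of radius $k$, or an annulus, that is, a bin in $k$. With $\varphi$ the angle
between $\bm k$ and $\bm k'$, define
\be
G_n(k')=\big\langle\cos(n\varphi)\,G(|\bm k-\bm k'|)
\big\rangle_{\bm k\in\Omega},\qquad r_n(k')=\frac{G_n(k')}{G_0(k')},
\ee
where the brackets denote the average over $\Omega$. Radii with $G_0=0$ do
not contribute and are left out. We insert Eq.~(\ref{matrix}) in
Eq.~(\ref{conv}). The sine terms vanish by reflection symmetry, which leaves
\be
\big\langle\hat\cM_{ab}(\zeta)\big\rangle_\Omega
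=\int d\omega\;r_{|l_a-l_b|}(k')\,\hat\cM_{ab}(k';\zeta_0),\qquad
d\omega=G_0(k')\,d^2k' .
\label{harm}
\ee
From now on, primes mark the input, and unprimed quantities are evolved and
averaged over $\Omega$. Thus
\be
A_\pm=\int A'_\pm\,d\omega,\quad B=\int B'\,d\omega,\quad
C_\pm=\int r_1C'_\pm\,d\omega,\quad P=\int r_2P'\,d\omega .
\ee

The second step is to use the positivity of the input. It gives
$|\alpha|\le1$ and, by the Cauchy-Schwarz inequality,
\be
|C_\pm|^2\le\Big(\int|r_1|\sqrt{A'_\pm B'_\pm}\,d\omega\Big)^2
\le A_\pm\int r_1^2B'_\pm\,d\omega .
\label{CS}
\ee
If $B=0$, then $P=C_\pm=0$ and nothing is left to bound. For $B>0$ we
introduce
\be
X_\pm=\frac{|C_\pm|^2}{2A_\pm B}=\frac{|\gamma\pm\delta|^2}{2(1\mp\alpha)},
\qquad d\nu_\pm=\frac{B'_\pm\,d\omega}{2B},
\ee
with $X_\pm=0$ when $C_\pm=0$. The measures $\nu_\pm$ are non-negative and
their masses add up to one. Using $P'=(B'_+-B'_-)/2$ and Eq.~(\ref{CS}) we
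find
\be
\beta=\int r_2\,d\nu_+-\int r_2\,d\nu_-,\qquad
0\le X_\pm\le\int r_1^2\,d\nu_\pm .
\ee
Therefore $(\beta,X_+,X_-)$ lies in the closed convex hull of the points
\be
\big(r_2(k'),\,y,\,0\big)\quad\mbox{and}\quad\big(-r_2(k'),\,0,\,y\big),
\qquad 0\le y\le r_1^2(k').
\label{hull}
\ee
The hull is mapped into itself when $X_+$ or $X_-$ is scaled down. Apart from
$X_\pm\ge0$, it is therefore cut out by the supporting planes
\be
\boxed{\;\lambda_0\beta+\lambda_+X_++\lambda_-X_-\le
\sup_{k'}\,\max\big\{\lambda_0r_2+\lambda_+r_1^2,\;
-\lambda_0r_2+\lambda_-r_1^2\big\}\;}
\label{main}
\ee
with $\lambda_0$ real and $\lambda_\pm\ge0$.

The last step is to show that no condition is missing. Choose values of
$A_\pm>0$, $B>0$, $P$ and $C_\pm$ such that $(\beta,X_+,X_-)$ is a finite
convex combination, with weights $\theta_j$, of points~(\ref{hull}) with
parameters $k'_j$ and $y_j$. For each point of the first type, put on a thin
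ring at $k'_j$ an input that has only the $+$ block, with a common radial
profile and with
\be
\int B'_+d\omega=2B\theta_j,\qquad
\int A'_+d\omega=\frac{A_+\theta_jy_j}{X_+},\qquad
\int C'_+d\omega=\frac{C_+\theta_jy_j}{X_+\,r_1(k'_j)} .
\ee
If $y_j=0$ we take $A'_+=C'_+=0$ on that ring, and if $X_+=0$ we put $A'_+$
on any ring. The determinant of this block is proportional to
$y_j(1-y_j/r_1^2)\ge0$, so the input is positive. Points of the second type
are treated in the same way with the $-$ block. As the rings become thin,
Eq.~(\ref{harm}) reproduces the chosen values, and such values are dense in
the region. This proves our main result: \emph{the conditions $A,B\ge0$,
$|\alpha|\le1$ and~(\ref{main}) describe exactly the closure of the set of
spin matrices that can be reached on $\Omega$ from a positive input.}

Without evolution one has $r_1=r_2=1$, and the hull is given by
$0\le X_\pm\le(1\pm\beta)/2$. This is Eq.~(\ref{old}). In general
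$r_1^2\le(1+r_2)/2$, because
$\langle\cos\varphi\rangle^2\le\langle\cos^2\varphi\rangle$ for any positive
weight, so the new region lies inside the old one.

Simple bounds follow in terms of the two numbers
\be
\rho_n=\sup_{k'}|r_n(k')|,\qquad n=1,2 .
\ee
Taking $\lambda_\pm=0$, and then $\lambda_0=0$ with $\lambda_\pm=1$, gives
\be
|\beta|\le\rho_2,\qquad
\frac{|\gamma+\delta|^2}{1-\alpha}+\frac{|\gamma-\delta|^2}{1+\alpha}
\le2\rho_1^2 .
\label{simple}
\ee
The second inequality tightens the constraint that the worm-gear and T-odd
functions place on transversity. By the Cauchy-Schwarz inequality it also
implies $|\gamma+\delta|+|\gamma-\delta|\le2\rho_1$, and hence
$|\gamma|,|\delta|\le\rho_1$. On a circle this reads
\begin{align}
\frac{k^2}{M^2}\big[(g_{1T})^2+(f_{1T}^\perp)^2\big]
&\le\rho_1^2\,(f_1^2-g_1^2),\label{b1}\\
\frac{k^2}{M^2}\big[(h_{1L}^\perp)^2+(h_1^\perp)^2\big]
&\le\rho_1^2\,(f_1^2-g_1^2),\label{b2}\\
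\frac{k^2}{M^2}\,|h_{1T}^\perp|&\le\rho_2\,(f_1-g_1).\label{b3}
\end{align}
The corresponding bounds of Ref.~\cite{BBHM} have $1$ in place of $\rho_1$
and $\rho_2$. The new constants cannot be lowered, since the region contains
points with $\beta=\pm\rho_2$, as well as points with $\alpha=-1$ and
$\gamma=\delta=\rho_1$.

Equation~(\ref{harm}) also holds for gluons, with the gluon kernel, and for
fragmentation functions, with $k=|\bm P_{h\perp}|/z_h$. When the matrix is
$2\times2$ it gives the optimal bound at once. For linearly polarized gluons
and for the Collins function we obtain
\be
\frac{k^2}{2M^2}\,|h_1^{\perp g}|\le\rho_2\,f_1^g,\qquad
\frac{k}{M_h}\,|H_1^\perp|\le\rho_1\,D_1 .
\ee

Renormalized TMDs are not positive at all transverse momenta. They typically
change sign when $k$ reaches the hard scale~\cite{tests,Keller}. This can be
included by a tail term, as is done for nonlocal Harnack
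inequalities~\cite{Kassmann}. Let $\varepsilon(k')\ge0$ be the negative part
of the lowest eigenvalue of the input. Adding $\varepsilon$ to $f_1$ adds
$\varepsilon$ times the unit matrix and makes the input positive. Hence,
\emph{for an arbitrary integrable input, all the bounds above hold with}
\be
f_1\to f_1+E,\qquad
E(k)=\int d^2k'\,G(|\bm k-\bm k'|)\,\varepsilon(k') .
\ee
If the input satisfies Eq.~(\ref{old}) for $k'<K$ and $G$ is decreasing, then
\be
0\le E(k)\le G(K-k)\int d^2k'\,\varepsilon(k')\qquad(k<K).
\label{tail}
\ee
We show below that $G(q)$ falls at least as $1/q^2$, up to logarithms. For
$k\ll K$, the integrated violation thus enters with a power suppression
$1/K^2$.

Finally, suppose that $G$ is the convolution of a kernel $G^{(a)}\ge0$ with
another non-negative radial kernel. The latter maps a positive input to a
positive input, so the bounds derived from $G^{(a)}$ remain valid for $G$.
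One can therefore obtain bounds from a part of the radiation alone.

\section{The evolution kernel in QCD}

It remains to show that $G\ge0$ and $\rho_n<1$ for realistic kernels. We use
the connection between complete monotonicity and positivity found by
Schoenberg~\cite{Schoenberg}. A function on $(0,\infty)$ is completely
monotone if its $n$-th derivative has the sign $(-1)^n$ for all $n\ge0$. By
Bernstein's theorem this holds if and only if it is the Laplace transform of
a non-negative measure~\cite{Feller}.

We call $D$ \emph{admissible} if $dD/db^2$ is completely monotone in $b^2$.
Sums of admissible functions are admissible. Differentiating
$dR/db^2=-tR\,dD/db^2$ repeatedly shows by induction that $R$ is then
completely monotone for all $t>0$. Hence $R(b)=\int e^{-\xi b^2}dW(\xi)$ with
$dW\ge0$, and
\be
G=R(\infty)\,\delta^{(2)}(\bm q)+G_c(q),\qquad
G_c(q)=\int_{\xi>0}\frac{dW(\xi)}{4\pi\xi}\,e^{-q^2/4\xi} .
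\label{gauss}
\ee
An admissible kernel therefore preserves positivity over every interval in
$\zeta$. By the last remark of Sec.~2, the allowed regions shrink
monotonically as $\zeta$ grows. For a bin, the derivation in Sec.~2 applies
to Eq.~(\ref{gauss}) even if $R$ is not integrable. The $r_n$ are then
continuous except at the two edges of the bin, which we leave out.

The usual form of the kernel is~\cite{CSS}
\be
D(b)=D_{\rm pert}(b_*)+g(b),\qquad b_*=\frac{b}{\sqrt{1+s}},\qquad
s=\frac{b^2}{\bmax^2} .
\label{usual}
\ee
Common choices for $g$ are positive multiples of $b^2$, of
$\ln(b/b_*)=\frac12\ln(1+s)$, of $1-e^{-{\rm const}\cdot s}$ and of
$bb_*$~\cite{models,CR,SV}. The first three are clearly admissible. So is the
fourth, since
\be
\frac{d}{ds}\frac{s}{\sqrt{1+s}}
=\tfrac12(1+s)^{-1/2}+\tfrac12(1+s)^{-3/2} .
\label{bbstar}
\ee

For the perturbative part we work at a fixed number of flavors. At any
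logarithmic order, $dD_{\rm pert}/d\ln b^2=\cA(b_0^2/b^2)$ with
$b_0=2e^{-\gamma_E}$. Here $\cA(\mu^2)=2C_Fa+\dots$ is a polynomial in the
running coupling $a=\alpha_s(\mu^2)/4\pi$. With $\mu_*=b_0/\bmax$,
\be
\frac{d}{ds}D_{\rm pert}(b_*)
=\frac{\cA\big(\mu_*^2(1+s)/s\big)}{s(1+s)}
\equiv\int_0^\infty d\tau\,e^{-s\tau}\,n(\tau),
\ee
and we have to show that $n\ge0$.

Fix a sufficiently large $\mu_1$. For $|\mu^2|\ge\mu_1^2$ the renormalization
group equation continues $a$ analytically to the plane cut along the negative
axis, with $a(-z+i0)=a(z)-i\pi\beta_0a^2(z)+O(a^3)$. It follows that
\be
S(z)\equiv-\frac1\pi\,{\rm Im}\,\cA(-z+i0)=\frac{\kappa}{\ln^2z}\,[1+o(1)],
\qquad\kappa=\frac{2C_F}{\beta_0},
\ee
and we may assume $S>0$ for $z\ge\mu_1^2$. Since $\cA$ vanishes at infinity,
Cauchy's formula gives
\be
\cA(\mu^2)=\int_{\mu_1^2}^\infty\frac{S(z)\,dz}{z+\mu^2}
+\sum_{j\ge1}d_j\Big(\frac{\mu_1^2}{\mu^2}\Big)^j,\qquad|d_j|\le d .
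\ee
The sum comes from the circle $|\mu^2|=\mu_1^2$, and $d$ is the maximum of
$|\cA|$ on it. Let $y=\mu_*^2/(z+\mu_*^2)$ and $\eta=\mu_1^2/\mu_*^2<1$.
In $dD_{\rm pert}/ds$ the integral then produces
$1/[(z+\mu_*^2)(1+s)(s+y)]$, and the sum produces
$\eta^js^{j-1}/(1+s)^{j+1}$. Inverting the Laplace transforms, we get
$n=n_1+n_2$ with
\be
n_1=\int_{\mu_1^2}^\infty\frac{dz}{z}\,S(z)\big(e^{-y\tau}-e^{-\tau}\big),
\qquad
n_2=\tau e^{-\tau}\sum_{j\ge1}\frac{d_j\eta^j}{j}\,L^{(1)}_{j-1}(\tau).
\label{n12}
\ee
The Laguerre polynomials obey
$|L^{(1)}_{j-1}(\tau)|\le j\,e^{\tau/2}$~\cite{DLMF}. The integrand of $n_1$
is non-negative. For $z\ge3\mu_*^2$ one has $y\le1/4$, and so
$e^{-y\tau}-e^{-\tau}\ge\frac14\tau e^{-\tau/2}$. Thus
\be
n_1\ge\frac{\tau e^{-\tau/2}}{4}\int_{3\mu_*^2}^\infty\frac{dz}{z}\,S(z),
\qquad|n_2|\le\frac{d\,\eta}{1-\eta}\,\tau e^{-\tau/2} .
\ee
As $\mu_*$ grows, the first bound falls as $1/\ln\mu_*$ and the second as
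$1/\mu_*^2$. For small enough $\bmax$ we therefore have $n\ge n_1/2\ge0$ for
all $\tau$.

At one loop it is enough that $\mu_*>\Lambda$. In that case~\cite{SS}
\be
\cA=\frac{\kappa}{\ln(\mu^2/\Lambda^2)}
=\int_0^\infty\frac{S(z)\,dz}{z+\mu^2}
+\frac{\kappa\Lambda^2}{\mu^2-\Lambda^2},
\qquad S(z)=\frac{\kappa}{\ln^2(z/\Lambda^2)+\pi^2}.
\ee
The pole contributes
$\kappa\Lambda^2/\{(1+s)[(\mu_*^2-\Lambda^2)s+\mu_*^2]\}$ to
$dD_{\rm pert}/ds$, which is a product of completely monotone functions.
Hence $n\ge n_1$, with $\mu_1=0$. We conclude that \emph{the
kernels~(\ref{usual}) are admissible, at one loop for every
$\bmax<b_0/\Lambda$, and at any higher order for sufficiently small $\bmax$.}

That the bounds improve strictly is a consequence of the short-distance
behavior. From $\cA=\kappa/\ln\mu^2+O(\ln\ln\mu^2/\ln^2\mu^2)$ we obtain
$R\simeq{\rm const}\cdot\ln^p(1/b^2)$ as $b\to0$, with $p=\kappa t>0$ and all
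quantities in fixed units. By Karamata's Tauberian theorem~\cite{Feller}, the
mass of $[0,\xi]$ then behaves as $W(\xi)\simeq{\rm const}\cdot\ln^p\xi$. For
large $q$ this gives
\be
q^{-4}\le G_c(q)\le{\rm const}\cdot q^{-2}\ln^pq .
\label{Gtail}
\ee
For the lower bound, keep only $q^2<\xi\le q^4$ in Eq.~(\ref{gauss}) and note
that $W(q^4)-W(q^2)\to\infty$. For the upper bound, use
$e^{-q^2/4\xi}/\xi\le4/q^2$ when $\xi\le q^2$, and
$\int_{q^2}^\infty dW/\xi\le\int_{q^2}^\infty W\,d\xi/\xi^2$ for the rest.
The upper bound is the estimate needed in Eq.~(\ref{tail}).

As a mixture of exponentials, $G_c$ is decreasing and log-convex in $q^2$.
For $q>1$ it follows that
\be
0\le-\frac{d\ln G_c}{dq}\le\frac{2q}{q^2-1}\,\ln\frac{G_c(1)}{G_c(q)},
\label{slope}
\ee
which tends to zero at large $q$ by Eq.~(\ref{Gtail}). Let $k_2$ be the outer
radius of $\Omega$. The angular average of $1-|\cos n\varphi|$ is $1-2/\pi$
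for $n\ge1$, so
\be
1-|r_n(k')|\ge\Big(1-\frac2\pi\Big)\frac{G_c(k'+k_2)}{G_0(k')} .
\ee
On any finite range of $k'$ the right-hand side has a positive lower bound,
because $G_0$ is bounded there. For $k'>k_2$ we have $G_0\le G_c(k'-k_2)$,
and $G_c(k'+k_2)/G_c(k'-k_2)\to1$ by Eq.~(\ref{slope}). Therefore, \emph{for
any admissible kernel with the short-distance behavior of QCD and any
$\zeta>\zeta_0$, one has $\rho_1<1$ and $\rho_2<1$ in every bin. If $R$ is
integrable, the same holds at every value of $k$.}

The statement for bins does not depend on whether $D$ grows at large $b$,
which is not settled. If $D$ tends to a constant, as suggested in
Refs.~\cite{CR,ChPT}, the delta function in Eq.~(\ref{gauss}) passes a thin
ring unchanged. The gain is then present in bins, but not at a single value
of $k$.

\section{An example, relevant for $Z$ production}

Fits and lattice results are often described with
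$g(b)=c_0\,bb_*$~\cite{SV,lattice}, for which $D$ rises linearly. In this
case we can give bounds in closed form. We first show that $D-\sigma b$ is
still admissible for some slope $\sigma>0$.

For $\sigma\le c_0\bmax$, the function $c_0bb_*-\sigma b$ is a non-negative
multiple of $bb_*$ plus $\sigma\bmax(s/\sqrt{1+s}-\sqrt s)$. By
Eq.~(\ref{bbstar}), the $s$-derivative of the latter is the Laplace transform
of
\be
n_3(\tau)=\frac{\sigma\bmax}{2\sqrt{\pi\tau}}\,
\big[(1+2\tau)e^{-\tau}-1\big] .
\ee
This is non-negative for $\tau\le1$. For $\tau\ge1$ we use
$1+2\tau\ge e^{1/3}$, and in Eq.~(\ref{n12}) we keep only
$z\ge3\tau\mu_*^2$, where $y\tau\le1/3$. With
$I(\tau)=\int_{3\tau\mu_*^2}^\infty S\,dz/z$ we obtain
\be
n_3\ge-\frac{\sigma\bmax}{2\sqrt{\pi\tau}}\,\big(1-e^{1/3-\tau}\big),\qquad
n_1\ge e^{-1/3}I(\tau)\,\big(1-e^{1/3-\tau}\big).
\ee
Since $I$ falls only logarithmically, $n_1/2+n_3\ge0$ for small enough
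$\sigma$, at any order. At one loop we only need $n_1+n_3\ge0$, and
$I=(\kappa/\pi)\arctan(\pi/L)$ with $L=\ln(3\tau\mu_*^2/\Lambda^2)$. Here
$\sqrt\tau\,I$ increases with $\tau$, because $|d\ln I/dL|\le1/\pi$. It is
then enough to check $\tau=1$, and we may take
\be
\sigma=\min\Big\{c_0\bmax,\;
\frac{2\kappa\,e^{-1/3}}{\sqrt\pi\,\bmax}\,
\arctan\frac{\pi}{\ln(3\mu_*^2/\Lambda^2)}\Big\}.
\label{sigma}
\ee

It follows that $G$ is the convolution of a non-negative kernel with the
Fourier transform of $e^{-mb}$, which is the Poisson kernel
\be
G^{(a)}(q)=\frac{m}{2\pi\,(m^2+q^2)^{3/2}},\qquad
m=\sigma\ln(\zeta/\zeta_0).
\ee
In what follows, $r_n$ and $\rho_n$ refer to $G^{(a)}$, and $\Omega$ is a
circle of radius $k>0$. As a function of the angle, $G^{(a)}$ is proportional
to $(1-2w'\cos\varphi+w'^2)^{-3/2}$, where
$2w'/(1+w'^2)=2kk'/(m^2+k^2+k'^2)$. The parameter $w'$ ranges from $0$ to
\be
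w=\frac{k}{m+\sqrt{m^2+k^2}},
\ee
which is reached at $k'^2=m^2+k^2$.

On the unit disc consider
\be
U(Z)=\Big(\frac{1-|Z|^2}{|1-Z|^2}\Big)^{3/2}
=\sum_{n}U_{|n|}(|Z|)\,e^{in\arg Z},
\ee
so that $r_n=U_n(w')/U_0(w')$. Expanding $(1-Z)^{-3/2}$ and its conjugate
gives
\be
U_n(w)=(1-w^2)^{3/2}\,\frac{(3/2)_n}{n!}\,w^n\,
{}_2F_1\big(\tfrac32,n+\tfrac32;n+1;w^2\big)>0 .
\label{Un}
\ee
The function $U^{2/3}$ is harmonic, and its logarithmic gradient has length
$2/(1-|Z|^2)$. Hence $\Delta U=3U/(1-|Z|^2)^2$, and each Fourier component of
$U$ solves the same equation. For arbitrary complex numbers $c_a$, so does
the real function
\be
V(Z)=\sum_{a,b}c_ac_b^*\,
\frac{U_{|l_a-l_b|}(|Z|)}{U_{|l_a-l_b|}(w)}\,e^{i(l_a-l_b)\arg Z}.
\ee
On $|Z|=w$ it equals $|\sum_ac_ae^{il_a\arg Z}|^2\ge0$. It cannot have a
negative minimum inside, since there the equation would give $\Delta V<0$.
Thus $V(w')\ge0$ for $0\le w'\le w$.

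This shows that $r_{|l_a-l_b|}(w')/r_{|l_a-l_b|}(w)$ is a positive matrix.
Its diagonal entries are one, so $\rho_n=r_n(w)$. The entrywise product of
two positive matrices is positive, and Eq.~(\ref{harm}) now shows that
\be
\boxed{\;\mbox{the matrix}\quad
\hat\cM_{ab}(k;\zeta)\big/\rho_{|l_a-l_b|}\quad\mbox{is positive.}\;}
\label{anyspin}
\ee
The argument only requires the differences $l_a-l_b$ to be integers, so it
covers partons and hadrons of any spin. For the Poisson kernel the result is
optimal, as a thin ring at $k'^2=m^2+k^2$ shows.

For quarks in a nucleon, Eq.~(\ref{old}) is thus replaced by $|\alpha|\le1$
and
\be
|\beta|\le\rho_2,\qquad
|\gamma\pm\delta|^2\le\rho_1^2\,(1\mp\alpha)
\Big(1\pm\frac{\beta}{\rho_2}\Big).
\ee
Applying Euler's transformation to Eq.~(\ref{Un}), we find
\be
\rho_1=\frac{3w}{2}\,
\frac{{}_2F_1(\frac12,-\frac12;2;w^2)}{{}_2F_1(-\frac12,-\frac12;1;w^2)},
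\qquad
\rho_2=\frac{15w^2}{8}\,
\frac{{}_2F_1(\frac32,-\frac12;3;w^2)}{{}_2F_1(-\frac12,-\frac12;1;w^2)}.
\label{rhos}
\ee
Beyond the leading $1$, all terms of the series are negative in the
numerators and positive in the denominator. Together with $w\le k/2m$, this
gives $\rho_1\le3k/4m$ and $\rho_2\le15k^2/32m^2$. Equations
(\ref{b1})--(\ref{b3}) then yield, at every $k$,
\be
|f_{1T}^\perp|,\;|g_{1T}|,\;|h_1^\perp|,\;|h_{1L}^\perp|
\le\frac{3M}{4m}\sqrt{f_1^2-g_1^2},\qquad
|h_{1T}^\perp|\le\frac{15M^2}{32m^2}\,(f_1-g_1).
\ee
The bounds of Ref.~\cite{BBHM} have $M/k$ and $M^2/k^2$ in place of these
coefficients. The new coefficients stay finite as $k\to0$, and they decrease
as the scale grows.

As an illustration, consider $Z$ production with one transversely polarized
proton, integrated over the decay angles. At leading power the cross section
is a positive sum of convolutions of two chirality densities, each evolved to
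$\zeta=Q^2$. At $\zeta_0$ each convolution is a non-negative function of
$\bm q_T$ with azimuthal harmonics $0$ and $\pm1$ only, so its relative
modulation is at most $1$. It evolves with $R^2$. The amplitude of the Sivers
asymmetry is therefore at most $\rho_1(q_T)$, now with
$m=2\sigma\ln(Q^2/\zeta_0)$.

We take the one-loop kernel with three flavors, $\Lambda=0.25$~GeV,
$\bmax=2$~GeV$^{-1}$ and $c_0=0.04$~GeV$^2$. The last two values are of the
size found in Ref.~\cite{SV}. The entries in Eq.~(\ref{sigma}) are then
$0.08$~GeV and $0.10$~GeV, so $\sigma=0.08$~GeV. For $\zeta_0=4$~GeV$^2$ and
$Q=M_Z$ this gives $m\simeq1.2$~GeV. Neglecting the tail term~(\ref{tail}),
the first few terms of the series in Eq.~(\ref{rhos}) give
\begin{center}
\begin{tabular}{lccc}
\hline
$q_T$ (GeV)&0.5&0.9&1.6\\
$w$&1/5&1/3&1/2\\
bound $\rho_1$ on the asymmetry&0.30&0.48&0.68\\
\hline
\end{tabular}
\end{center}
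Equation~(\ref{old}) allows the value $1$ in each case. These numbers use
only the linear part of the kernel, and the optimal bounds for the full
kernel follow from Eq.~(\ref{main}). In both forms the bounds rest on two
conditions that we have not derived from QCD: positivity at the starting
scale, up to the tail term, and $G\ge0$. We have proved the second for the
kernels of Sec.~3. For any other measured kernel it can be checked directly
from Eq.~(\ref{conv}).

\begin{thebibliography}{30}
\bibitem{BBHM}
A. Bacchetta, M. Boglione, A. Henneman and P.J. Mulders, Phys. Rev. Lett. 85
(2000) 712; \emph{The full spin structure of quarks in the nucleon}, talk at
the HiX2000 workshop, Philadelphia (2000).
\bibitem{Soffer}
J. Soffer, Phys. Rev. Lett. 74 (1995) 1292.
\bibitem{higher}
P.J. Mulders and J. Rodrigues, Phys. Rev. D 63 (2001) 094021;
A. Bacchetta and P.J. Mulders, Phys. Lett. B 518 (2001) 85;
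S. Cotogno, T. van Daal and P.J. Mulders, JHEP 11 (2017) 185;
D. Fu, Y. Dong, S. Kumano and J.-J. Xie, arXiv:2602.11587.
\bibitem{tests}
M. Bury, A. Prokudin and A. Vladimirov, arXiv:2103.03270;
G. Portela and A. Vladimirov, arXiv:2607.01866, Sec.~7.8.
\bibitem{collinear}
V. Barone, Phys. Lett. B 409 (1997) 499;
C. Bourrely, E. Leader and O.V. Teryaev, hep-ph/9803238;
W. Vogelsang, Phys. Rev. D 57 (1998) 1886.
\bibitem{vanDaal}
T. van Daal, \emph{Mapping the internal structure of hadrons through color
and spin effects}, PhD thesis, arXiv:1812.07336.
\bibitem{Boer}
D. Boer, Nucl. Phys. B 603 (2001) 195; arXiv:1304.5387.
\bibitem{DS}
M. Dembny and M. Sier\.z\k{e}ga, \emph{A sharp Harnack bound for a nonlocal
heat equation}, Bull. Polish Acad. Sci. Math.
\bibitem{CSS}
J.C. Collins, D.E. Soper and G. Sterman, Nucl. Phys. B 250 (1985) 199;
A. Idilbi, X. Ji, J.-P. Ma and F. Yuan, hep-ph/0406302;
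J.C. Collins, \emph{Foundations of Perturbative QCD} (Cambridge University
Press, 2011).
\bibitem{Keller}
D. Keller, arXiv:2611.03712, Sec.~IV.
\bibitem{Kassmann}
M. Kassmann, C. R. Math. 349 (2011) 637.
\bibitem{Schoenberg}
I.J. Schoenberg, Ann. Math. 39 (1938) 811.
\bibitem{Feller}
W. Feller, \emph{An Introduction to Probability Theory and Its Applications},
Vol.~II, 2nd ed. (Wiley, 1971), Secs.~XIII.4 and XIII.5.
\bibitem{models}
F. Landry, R. Brock, P.M. Nadolsky and C.-P. Yuan, Phys. Rev. D 67 (2003)
073016; P. Sun, J. Isaacson, C.-P. Yuan and F. Yuan, arXiv:1406.3073.
\bibitem{CR}
J.C. Collins and T.C. Rogers, arXiv:1412.3820.
\bibitem{SV}
I. Scimemi and A. Vladimirov, JHEP 06 (2020) 137.
\bibitem{DLMF}
NIST Digital Library of Mathematical Functions, Eq.~18.14.8.
\bibitem{SS}
D.V. Shirkov and I.L. Solovtsov, Phys. Rev. Lett. 79 (1997) 1209.
\bibitem{ChPT}
A. Vladimirov, arXiv:2611.09297.
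\bibitem{lattice}
A. Avkhadiev, P.E. Shanahan, M.L. Wagman and Y. Zhao, arXiv:2402.06725.
\end{thebibliography}
\end{document}
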